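\documentclass[11pt]{article}
\usepackage{amssymb,mathtools,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\renewcommand{\proofname}{\textup{\textbf{Proof}}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{The exact minimum number of edges\\ in triangles and in larger cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, for all $n$ and $e$, the least possible number of triangular edges in a graph with $n$ vertices and $e$ edges, together with all extremal graphs. This proves a conjecture of F\"uredi and Maleki in full. We also solve the corresponding problem for cliques of every size.
\end{abstract}

\section{Graphs with few edges in triangles or cliques}
\label{sec:intro}

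By a theorem of Erd\H os, Faudree, and Rousseau~\cite{EFR}, among any $\lfloor n^2/4\rfloor+1$ edges on $n$ vertices at least $2\lfloor n/2\rfloor+1$ are \emph{triangular}, that is, lie in a triangle. F\"uredi and Maleki~\cite{FM} studied what happens when there are more edges. For $n^2/4<e\le\binom n2$, let $\Tr(n,e)$ be the least number of triangular edges in a graph with $n$ vertices and $e$ edges.

Their candidates for the minimum are as follows. For $a\ge2$, a graph belongs to $\cG(a,b,c)$ if its vertices can be split into sets $A$, $B$, $C$ of sizes $a$, $b$, $c$ so that $B$ is independent, every vertex of $C$ has neighborhood exactly $B$, and $A\cup B$ spans more than $\binom{a-1}2+ab$ edges. None of the $bc$ edges between $B$ and $C$ is triangular, which gives
\[
\Tr(n,e)\le g(n,e):=\min\Big\{e-bc:\ a,b,c\in\mathbb Z_{\ge0},\ a+b+c=n,\ \tbinom a2+ab+bc\ge e\Big\}.
\]

\begin{conj}[F\"uredi and Maleki~\cite{FM}]\label{conj:FM}
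Every graph with $n$ vertices, $e>n^2/4$ edges, and exactly $\Tr(n,e)$ triangular edges belongs to some $\cG(a,b,c)$. In particular, $\Tr(n,e)=g(n,e)$.
\end{conj}

F\"uredi and Maleki proved that $\Tr(n,e)\ge g(n,e)-3n/2$. Gruslys and Letzter~\cite{GL} proved that $\Tr(n,e)=g(n,e)$ for all sufficiently large $n$. Their theorem leaves open the formula for the remaining $n$, and it does not determine the extremal graphs. We settle both questions.

\begin{theorem}\label{thm:triangle}
Conjecture~\ref{conj:FM} is true for all $n$ and all $e$ with $n^2/4<e\le\binom n2$.
\end{theorem}

F\"uredi and Maleki also list as open the problem in which the triangle is replaced by a graph of higher chromatic number. Gruslys and Letzter ask specifically about cliques, and suggest that one should add a clique to one class of a complete multipartite graph. We show that this construction is optimal.

Fix $r\ge2$. Let $t_r(n)$ be the number of edges of the Tur\'an graph $T_r(n)$, the complete $r$-partite graph on $n$ vertices with classes as equal as possible; we put $t_1(n)=0$. Call an edge \emph{bare} if it lies in no $K_{r+1}$, and let $h_r(n,e)$ be the least number of non-bare edges in a graph with $n$ vertices and $e$ edges. Clearly $h_r(n,e)=0$ for $e\le t_r(n)$, so suppose that $t_r(n)<e\le\binom n2$.

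Let $G_r(a,b,c)$ consist of a clique $A$ of size $a$, a copy of $T_{r-1}(b)$ on a set $B$, and an independent set $C$ of size $c$, together with all edges between $B$ and $A\cup C$. Its number of edges is
\[
e_r(a,b,c):=\tbinom a2+t_{r-1}(b)+ab+bc.
\]
A triple $(a,b,c)$ of non-negative integers is \emph{feasible} if $a+b+c=n$ and $e_r(a,b,c)\ge e$. It is \emph{optimal} if it maximizes $bc$ among the feasible triples. The triple $(n,0,0)$ is feasible. Every feasible triple has $a\ge2$, since $G_r(a,b,c)$ is $r$-partite for $a\le1$. The edges between $B$ and $C$ are bare and $bc\le t_2(n)<e$, so by deleting other edges we obtain
\begin{equation}\label{eq:upper}
h_r(n,e)\le g_r(n,e):=\min\{e-bc:\ (a,b,c)\text{ is feasible}\}.
\end{equation}
Finally, let $\cG_r(a,b,c)$ be the family of graphs $G$ having a vertex partition into sets $A$, $B$, $C$ of sizes $a$, $b$, $c$ such that
\begin{itemize}
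\item $G[B]$ is $(r-1)$-partite,
\item every vertex of $C$ has neighborhood exactly $B$, and
\item $A\cup B$ spans more than $\binom{a-1}2+ab+t_{r-1}(b)$ edges.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $r\ge2$ and $t_r(n)<e\le\binom n2$. Then $h_r(n,e)=g_r(n,e)$. A graph with $n$ vertices and $e$ edges attains this minimum if and only if it belongs to $\cG_r(a,b,c)$ for some optimal triple $(a,b,c)$.
\end{theorem}

Since $h_2=\Tr$, $g_2=g$, and $\cG_2=\cG$, Theorem~\ref{thm:triangle} is the case $r=2$ of Theorem~\ref{thm:main}.

The error term in~\cite{FM} arises in passing from real weights back to integers. We avoid this step by reading the integers $b$ and $c$ directly from the graph: $c$ is the size of a largest matching of bare edges, and $b$ is, up to a small adjustment, the size of a largest $K_r$-free vertex set. In Section~\ref{sec:sym} we use symmetrization to treat graphs with exactly $rc$ vertices. In Section~\ref{sec:missing} we deduce a sharp bound on the number of edges in terms of $b$ and $c$. In Section~\ref{sec:lb} we show that there are at most $bc$ bare edges, which gives the formula. The extremal graphs are determined in Section~\ref{sec:ext}, and Section~\ref{sec:further} contains remarks and problems.

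\section{Symmetrization with frozen weights}
\label{sec:sym}

We begin with some notation. A \emph{missing edge} is a pair of distinct non-adjacent vertices. We write $m(G)$ for the number of missing edges of $G$, and $m(X):=m(G[X])$ for $X\subseteq V(G)$. The set $X$ is \emph{$K_r$-free} if $G[X]$ contains no $K_r$. A \emph{bare matching} is a matching consisting of bare edges. It remains bare if we delete a vertex that it does not cover.

For a clique $K$ and a vertex $v$, put $\varphi_K(v):=|K\setminus N(v)|$. Thus $\varphi_K(v)=1$ for $v\in K$. The ends of a bare edge have at most $r-2$ common neighbors in $K$, so
\begin{equation}\label{eq:key}
\varphi_K(u)+\varphi_K(v)\ge|K|-r+2\qquad\text{for every bare edge }uv.
\end{equation}

For $\mathbf x\in\mathbb R^{V(G)}$ define
\[
f(G,\mathbf x):=\sum_{uv\in E(G)}x_ux_v,\qquad d_{\mathbf x}(v):=\sum_{u\in N(v)}x_u.
\]
The next lemma is the symmetrization of Zykov~\cite{Zykov} and of Motzkin and Straus~\cite{MS}, except that a part $\mathbf p$ of the weight is not allowed to move.

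\begin{lemma}\label{lem:sym}
Let $G$ be a graph on $n$ vertices and let $\mathbf p\in\mathbb R_{\ge0}^{V(G)}$ satisfy $\sum p_v<n$. On the set $\{\mathbf x:\mathbf x\ge\mathbf p,\ \sum x_v=n\}$ the function $f(G,\mathbf x)$ has a maximizer $\mathbf y$ such that $K:=\{v:y_v>p_v\}$ is a non-empty clique, and $d_{\mathbf y}(v)\le d_{\mathbf y}(u)$ for all $u\in K$ and $v\in V(G)$.
\end{lemma}

\begin{proof}
Choose a maximizer $\mathbf y$ with $|K|$ as small as possible. We have $K\ne\emptyset$ because $\sum p_v<n$. Let $u\in K$ and $v\ne u$. Moving weight $\varepsilon\in[0,y_u-p_u]$ from $u$ to $v$ changes $f$ by $\varepsilon(d_{\mathbf y}(v)-d_{\mathbf y}(u))$ if $uv\notin E(G)$, and by this amount minus $\varepsilon^2$ if $uv\in E(G)$. Taking $\varepsilon$ small shows that $d_{\mathbf y}(v)\le d_{\mathbf y}(u)$. In particular, $d_{\mathbf y}$ is constant on $K$. If two vertices $u,v\in K$ were non-adjacent, then $\varepsilon=y_u-p_u$ would give a maximizer with a smaller $K$.
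\end{proof}

\begin{lemma}\label{lem:base}
If $G$ has $n=rc$ vertices and a bare matching $M$ of size $c$, then $m(G)\ge r\binom c2$.
\end{lemma}

\begin{proof}
We may assume that $c\ge1$. The assertion is equivalent to $2e(G)\le n(n-c)$. If $r=2$, then $M$ is a perfect matching and $\deg(u)+\deg(v)\le n$ for each $uv\in M$. Hence $2e(G)\le nc=n(n-c)$.

Let $r\ge3$. Apply Lemma~\ref{lem:sym} with $\mathbf p$ the indicator vector of $V(M)$. The all-ones vector is admissible, so $e(G)\le f(G,\mathbf y)$. Let $D$ be the common value of $d_{\mathbf y}$ on $K$. The vector $\mathbf y-\mathbf p$ has total weight $(r-2)c$ and is supported on $K$, where $\varphi_K=1$. Therefore \eqref{eq:key} gives
\begin{align*}
|K|(n-D)&=\sum_{u\in K}\ \sum_{v\notin N(u)}y_v=\sum_{v\in V(G)}y_v\varphi_K(v)\\
&=(r-2)c+\sum_{uv\in M}\big(\varphi_K(u)+\varphi_K(v)\big)\ge c|K|.
\end{align*}
So $d_{\mathbf y}(v)\le D\le n-c$ for every $v$, and $2f(G,\mathbf y)=\sum_v y_vd_{\mathbf y}(v)\le n(n-c)$.
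\end{proof}

\section{Counting the missing edges forced by a bare matching}
\label{sec:missing}

In this section we extend Lemma~\ref{lem:base} in two steps. In both we delete, one at a time, vertices that the matching does not cover.

\begin{lemma}\label{lem:matching}
If $G$ has $n\ge rc$ vertices and a bare matching $M$ of size $c$, then
\[
m(G)\ge r\tbinom c2+c(n-rc).
\]
\end{lemma}

\begin{proof}
We use induction on $n$. The case $n=rc$ is Lemma~\ref{lem:base}. Let $n>rc$, and let $K$ be a maximal clique of the non-empty graph $G-V(M)$. Then $\varphi_K(v)\ge1$ for each of the $n-2c$ vertices outside $V(M)$. Together with \eqref{eq:key} this yields
\[
\sum_{u\in K}(n-\deg(u))=\sum_{v\in V(G)}\varphi_K(v)\ge n-2c+c(|K|-r+2)>c|K|.
\]
Hence some $u\in K$ has $n-\deg(u)\ge c+1$, that is, $u$ lies in at least $c$ missing edges. Apply the induction hypothesis to $G-u$.
\end{proof}

\begin{cor}\label{cor:matching}
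If $G$ has $n$ vertices and more than $t_r(n)$ edges, then every bare matching of $G$ has at most $\lceil n/r\rceil-2$ edges.
\end{cor}

\begin{proof}
Put $k:=\lceil n/r\rceil-1$. The graph $T_r(n)$ has $n-rk$ classes of size $k+1$, and its other classes have size $k$. Thus $m(G)<m(T_r(n))=r\binom k2+k(n-rk)$, and Lemma~\ref{lem:matching} excludes a bare matching of size $k$.
\end{proof}

Put $\mu(b):=\binom b2-t_{r-1}(b)$. By Tur\'an's theorem~\cite{Turan}, a $K_r$-free graph on $b$ vertices has at least $\mu(b)$ missing edges, with equality only for $T_{r-1}(b)$. Since $T_{r-1}(b+1)$ arises by adding a vertex to a smallest class of $T_{r-1}(b)$, we have
\begin{equation}\label{eq:mu}
\mu(b+1)-\mu(b)=\lfloor b/(r-1)\rfloor.
\end{equation}
The number of missing edges of $G_r(a,b,c)$ is
\[
m_r(a,b,c):=\mu(b)+\tbinom c2+ac.
\]
For $a\ge1$, moving one vertex from $A$ to $B$ or to $C$ changes it as follows:
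\begin{align}
m_r(a-1,b+1,c)-m_r(a,b,c)&=\lfloor b/(r-1)\rfloor-c,\label{eq:toB}\\
m_r(a-1,b,c+1)-m_r(a,b,c)&=a-1.\label{eq:toC}
\end{align}
Note that the bound in Lemma~\ref{lem:matching} equals $m_r(n-rc,(r-1)c,c)$.

\begin{lemma}\label{lem:both}
Let $a,b,c$ be non-negative integers with $b\ge(r-1)c$. Suppose that $G$ has $a+b+c$ vertices, a bare matching $M$ of size $c$, and a $K_r$-free set $B$ of size $b$. Then $m(G)\ge m_r(a,b,c)$.
\end{lemma}

\begin{proof}
We fix $a$ and $c$ and use induction on $b$. The case $b=(r-1)c$ is Lemma~\ref{lem:matching}, so let $s:=b/(r-1)>c$. We claim that
\begin{equation}\label{eq:vertex}
|B\setminus N(v)|\ge s\quad\text{for some }v\in B\setminus V(M).
\end{equation}

Suppose not. We build a clique $v_1,\dots,v_{r-1}$ in $B\setminus V(M)$ greedily. Assume that $v_1,\dots,v_j$ have been chosen, where $0\le j\le r-2$, and let $B_j$ be the set of their common neighbors in $B$ (so $B_0=B$). Then
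\[
|B_j|\ge b-js=(r-1-j)s>(r-1-j)c.
\]
If $j\le r-3$, then $|B_j|>2c=|V(M)|$. If $j=r-2$, then $B_j$ is independent because $B$ is $K_r$-free. It therefore contains at most $c$ vertices of $V(M)$, while $|B_j|>c$. In either case we can choose $v_{j+1}\in B_j\setminus V(M)$. At the end, the sets $B\setminus N(v_i)$, $1\le i\le r-1$, together contain fewer than $(r-1)s=b$ vertices. So the clique extends to a $K_r$ in $B$, and this contradiction proves \eqref{eq:vertex}.

By \eqref{eq:mu}, the vertex $v$ in \eqref{eq:vertex} lies in at least
\[
\lceil s\rceil-1=\lfloor(b-1)/(r-1)\rfloor=m_r(a,b,c)-m_r(a,b-1,c)
\]
missing edges. Apply the induction hypothesis to $G-v$, $M$, and $B\setminus\{v\}$.
\end{proof}

\section{An exact lower bound for the number of edges in cliques}
\label{sec:lb}

We next bound the size of a graph $F$ in terms of its maximum degree and its matching number $\nu(F)$. For arbitrary graphs this problem was solved by Chv\'atal and Hanson~\cite{CH}, and the inequality below for $r\ge3$ is a case of their theorem. For $r=2$ it is due to Ahanjideh, Ekim, and Y\i ld\i z~\cite{AEY}. We include a proof because we also need the case of equality. It uses the Tutte--Berge formula~\cite{Berge}: every graph $F$ has a vertex set $S$ such that
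\begin{equation}\label{eq:TB}
\nu(F)=|S|+\sum_i\big\lfloor|V(F_i)|/2\big\rfloor,
\end{equation}
where the $F_i$ are the components of $F-S$.

\begin{lemma}\label{lem:TB}
Let $F$ be a $K_{r+1}$-free graph with $\nu(F)=c$ and maximum degree at most $b$, where $b\ge(r-1)(c+1)$. Then $e(F)\le bc$. If equality holds, then $F$ has an independent set of $c$ vertices, each of degree $b$.
\end{lemma}

\begin{proof}
Take $S$ as in \eqref{eq:TB} and put $k_i:=\lfloor|V(F_i)|/2\rfloor\le c$. If $k_i=0$, then $F_i$ has no edges. Suppose that $k_i\ge1$. For $r\ge3$ we have
\[
e(F_i)\le\tbinom{2k_i+1}2=k_i(2k_i+1)<k_ib.
\]
For $r=2$, Tur\'an's theorem gives $e(F_i)\le k_i(k_i+1)\le k_ib$, and $e(F_i)=k_ib$ only if $k_i=c$, $b=c+1$, and $F_i=K_{c,c+1}$. At most $b|S|$ edges meet $S$, so
\[
e(F)\le b|S|+\sum_ik_ib=bc.
\]

Suppose that equality holds. If all $k_i$ are zero, then $|S|=c$ and $bc$ edges meet $S$, so $S$ is the required set. Otherwise $r=2$, $b=c+1$, and $F$ consists of $K_{c,c+1}$ and isolated vertices. Then we take the class of size $c$.
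\end{proof}

\begin{theorem}\label{thm:param}
Let $G$ have $n$ vertices and $e>t_r(n)$ edges. Let $F$ be the spanning subgraph formed by the bare edges, and let $\beta$ be the largest size of a $K_r$-free set of $G$. Put
\[
c:=\nu(F),\qquad b:=\max\{\beta,(r-1)(c+1)\},\qquad a:=n-b-c.
\]
Then $(a,b,c)$ is feasible and $F$ satisfies the hypotheses of Lemma~\ref{lem:TB}. In particular, $G$ has at most $bc$ bare edges.
\end{theorem}

\begin{proof}
The graph $F$ is clearly $K_{r+1}$-free. For every vertex $v$ the set $N_F(v)$ is $K_r$-free in $G$, since a $K_r$ in it would form with $v$ a $K_{r+1}$ containing bare edges. So the maximum degree of $F$ is at most $\beta\le b$, and Lemma~\ref{lem:TB} applies.

For feasibility we must show that $a\ge0$ and $m(G)\ge m_r(a,b,c)$. Corollary~\ref{cor:matching} gives $n>r(c+1)$.

\medskip\noindent
\textbf{Case 1.} Assume that $b=(r-1)(c+1)$.

Then $a=n-r(c+1)+1>0$. The difference in \eqref{eq:toB} vanishes whenever the middle parameter is at least $(r-1)c$ and less than $(r-1)(c+1)$. Using this $r-1$ times, and then Lemma~\ref{lem:matching}, we get
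\[
m_r(a,b,c)=m_r(n-rc,(r-1)c,c)\le m(G).
\]

\noindent
\textbf{Case 2.} Assume that $b=\beta>(r-1)(c+1)$.

If $\beta\ge n-c$, apply Lemma~\ref{lem:both} to a $K_r$-free set of size $n-c\ge(r-1)c$. It gives $e\le e_r(0,n-c,c)\le t_r(n)$, a contradiction. Hence $a>0$, and Lemma~\ref{lem:both} gives $m(G)\ge m_r(a,b,c)$.
\end{proof}

By Theorem~\ref{thm:param}, at least $e-bc\ge g_r(n,e)$ edges of $G$ lie in a $K_{r+1}$. Together with \eqref{eq:upper}, this proves that $h_r(n,e)=g_r(n,e)$.

\section{The structure of the extremal graphs}
\label{sec:ext}

In this section we prove the second statement of Theorem~\ref{thm:main}. For $r\ge3$ we will use the following refinement of Tur\'an's theorem.

\begin{theorem}[Brouwer~\cite{Brouwer}]\label{thm:Brouwer}
Let $k\ge2$ and $b\ge2k+1$. Every $K_{k+1}$-free graph with $b$ vertices and at least $t_k(b)-\lfloor b/k\rfloor+2$ edges is $k$-partite.
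\end{theorem}

We also need to know that two different $K_r$-free sets of size $b$ force almost as many missing edges as one of size $b+1$.

\begin{lemma}\label{lem:two}
If $X$ and $Y$ are distinct $K_r$-free sets of size $b$ in a graph $G$, then $m(X\cup Y)\ge\mu(b+1)-1$.
\end{lemma}

\begin{proof}
Pick $x\in X\setminus Y$ and $y\in Y\setminus X$. Let $x$ lie in $i$ missing edges of $G[X]$, and let $y$ lie in $j$ missing edges of $G[Y]$. By symmetry we may assume that $i\le j$. Add to $G[X]$ a new vertex with neighborhood $N(x)\cap X$. The resulting graph is $K_r$-free, so $m(X)+i+1\ge\mu(b+1)$. As $y\notin X$, we obtain $m(X\cup Y)\ge m(X)+j\ge\mu(b+1)-1$.
\end{proof}

\begin{proof}[\textup{\textbf{The end of the proof of Theorem~\ref{thm:main}}}]
Let $G$ have $n$ vertices and $e$ edges. If $G\in\cG_r(a,b,c)$ for an optimal triple, then the $bc$ edges between $B$ and $C$ are bare, so $G$ attains the minimum.

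Conversely, suppose that $G$ attains the minimum. If $G$ has no bare edge, then $bc=0$ for every feasible triple. Thus $(n,0,0)$ is optimal and $(n-2,1,1)$ is not feasible. The latter means that $e>\binom{n-1}2+1$, so $G\in\cG_r(n,0,0)$.

Now suppose that $G$ has a bare edge, and take $F$, $\beta$, $a$, $b$, $c$ from Theorem~\ref{thm:param}. Then $c\ge1$ and $a\ge2$. Since
\[
g_r(n,e)=e-e(F)\ge e-bc\ge g_r(n,e),
\]
the triple $(a,b,c)$ is optimal and $e(F)=bc$. By Lemma~\ref{lem:TB} there is a set $C$ of $c$ vertices, independent in $F$, with $|N_F(v)|=b$ for all $v\in C$. Put
\[
q:=\lfloor b/(r-1)\rfloor,\qquad\sigma:=e_r(a,b,c)-e=m(G)-m_r(a,b,c)\ge0.
\]
By optimality, neither $(a-1,b+1,c)$ nor $(a-1,b,c+1)$ is feasible. Hence \eqref{eq:toB} and \eqref{eq:toC} give
\begin{equation}\label{eq:slack}
\sigma\le q-c-1\le q-2\qquad\text{and}\qquad\sigma<a-1.
\end{equation}

\begin{claim}\label{cl:bare}
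Every edge of $G$ meeting $C$ is bare.
\end{claim}

Suppose that $v\in C$ and $w\in N_G(v)\setminus N_F(v)$. The set $N_F(v)\cup\{w\}$ has $b+1>\beta$ vertices, so it contains a $K_r$. Since $r\ge2$, this clique has a vertex $u\in N_F(v)$. Adding $v$ to it, we obtain a $K_{r+1}$ containing the bare edge $uv$. This contradiction proves Claim~\ref{cl:bare}.

\medskip
It follows that $C$ is independent in $G$, and that the neighborhood of each $v\in C$ is a $K_r$-free subset of $W:=V(G)\setminus C$ of size $b$. As $|W|=a+b$, we have $m(G)=\binom c2+ac+m(W)$, that is,
\begin{equation}\label{eq:W}
m(W)=\mu(b)+\sigma.
\end{equation}

\begin{claim}\label{cl:same}
All vertices of $C$ have the same neighborhood.
\end{claim}

Otherwise Lemma~\ref{lem:two} and \eqref{eq:mu} give $m(W)\ge\mu(b)+q-1$. This contradicts \eqref{eq:slack} and \eqref{eq:W}, and so proves Claim~\ref{cl:same}.

\medskip
Let $B$ be this common neighborhood and let $A:=W\setminus B$. By \eqref{eq:slack}, the number of edges spanned by $A\cup B$ is
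\[
e-bc=\tbinom a2+ab+t_{r-1}(b)-\sigma>\tbinom{a-1}2+ab+t_{r-1}(b).
\]
It remains to show that the $K_r$-free graph $G[B]$ is $(r-1)$-partite. This is trivial for $r=2$, so let $r\ge3$. By \eqref{eq:slack} and \eqref{eq:W} we have $q\ge2$ and
\[
e(G[B])\ge t_{r-1}(b)-\sigma\ge t_{r-1}(b)-q+2.
\]
If $q=2$, then $G[B]$ is the Tur\'an graph $T_{r-1}(b)$. If $q\ge3$, then $b\ge2(r-1)+1$ and Theorem~\ref{thm:Brouwer} applies with $k=r-1$. Thus $G\in\cG_r(a,b,c)$.
\end{proof}

\section{Further problems and remarks}
\label{sec:further}

One may replace $K_{r+1}$ by any graph $H$ and minimize the number of edges lying in copies of $H$, as proposed in~\cite{FM}. For odd cycles of length at least five the extremal graphs look quite different; see the discussion in~\cite{FM} and the results of Grzesik, Hu, and Volec~\cite{GHV}. Our argument relies on \eqref{eq:key}, which is particular to cliques. It would be interesting to find the minimum, even asymptotically, for all graphs $H$ of chromatic number at least four.

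\medskip\noindent
\textit{A remark on one edge above the Tur\'an number.}\quad
For $n>r\ge2$ and $p:=\lceil n/r\rceil$ we have the closed formula
\[
h_r(n,t_r(n)+1)=t_r(n)+1-(p-2)(n-p).
\]
Indeed, $G_r(2,n-p,p-2)$ is $T_r(n)$ with one edge added, which gives the upper bound. For the lower bound, the triple of Theorem~\ref{thm:param} has $a\ge2$, and $c\le p-2\le(n-2)/2$ by Corollary~\ref{cor:matching}. Hence $bc\le c(n-2-c)\le(p-2)(n-p)$. For $r=2$ we recover the value $2\lfloor n/2\rfloor+1$ of~\cite{EFR}. For fixed $r\ge3$ the value is $\frac{(r-1)(r-2)}{2r^2}n^2+O(n)$, so a single extra edge already forces quadratically many edges into copies of $K_{r+1}$.

\medskip\noindent
\textit{A remark on small graphs.}\quad
The only value with $n\le10$ left undetermined in~\cite{FM} is $\Tr(10,27)$. Here the unique optimal triple is $(3,4,3)$, and $e_2(3,4,3)=27$. So $\Tr(10,27)=15$, and $G_2(3,4,3)$ is the only extremal graph.

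\end{document}
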